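\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\re}{Re}
\newcommand{\Prob}{\mathbb{P}}

\title{Covariant extension of complex sequential growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex sequential growth models of causal set theory assign amplitudes to labelled posets, and these amplitudes often fail to extend to a measure. It has been an open question whether an extension can be recovered by keeping only the covariant events. We prove that it cannot, in every model whose amplitudes for the birth of a minimal element are absolutely summable: the total variation on stem events equals the total variation on labelled events. We show that the summability hypothesis cannot be removed. For complex percolation we settle the question at every value of the parameter $q$. When $|q|<1$, all finite Boolean combinations of stem events have convergent amplitudes, but these come from a measure only if $q$ is real and positive.
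\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Causal set theory models spacetime by a locally finite poset \cite{BLMS}. Its best understood dynamics are the Classical Sequential Growth (CSG) models of Rideout and Sorkin \cite{RS}, which build a random poset one element at a time. The order of the births labels the elements, and this labelling is regarded as a gauge. The physical events are those which do not depend on it. Up to null sets they are generated by the \emph{stem events}, each of which says that a given finite poset occurs as a down-set \cite{BDGHS}.

The simplest quantum versions of these models are obtained by allowing the couplings to be complex. Here a difficulty appears. A stem event involves infinitely many stages of the growth, so its amplitude must be defined by an extension, and a complex set function extends to a measure only if it has bounded variation. Dowker, Johnston and Surya \cite{DJS} showed that complex percolation, the basic example, has unbounded variation unless its amplitudes are real and nonnegative. Surya and Zalel \cite{SZ} gave a sufficient and a necessary condition for general couplings, with examples on both sides.

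These obstructions are found by partitioning the histories according to their labels. They leave open whether the amplitudes might still define a measure on the covariant events, which is all that the theory needs. The problem of constructing covariant observables in this situation was raised in \cite{DJS}. Sorkin \cite{Sorkin} proposed to define the amplitude of an event as a limit along a canonical sequence of approximations, and singled out the stem events as the indispensable ones. In unpublished work, Sorkin and Surya carried this out in complex percolation for a few simple events, such as the existence of a least element; see \cite[Section 6.3]{Surya} and \cite[Section 1]{SZ}. More recently, Dowker and Zalel \cite{DZ} asked whether complex percolation extends to a smaller algebra of covariant events, those describing breaks, and gave a conditional argument that it does not.

In this work we answer the question for every model in which the amplitudes for the birth of a minimal element are absolutely summable. Such a model extends to the covariant events if and only if it extends to all events, and the two total variations agree (Theorem~\ref{thm main}). Among models with nonnegative couplings the hypothesis excludes only the dust and forest models, and complex forest models show that it is needed. We treat complex percolation for all values of its parameter, and we show that its variation is already unbounded on break events. There is also a positive result. For a large class of models, which we call tame, Sorkin's limits exist for \emph{all} finite Boolean combinations of stem events (Proposition~\ref{prop tame}).

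The proof recovers the finite stages of the growth from the completed, unlabelled poset. We delete each element independently with a small probability, along with everything above it. The part which survives, given its size $l$, has exactly the amplitudes of the model at stage $l$. This is a version of a factorization found by Yeats and Zalel \cite[Section 4]{YZ}, who showed that when a CSG poset is cut into a down-set and an up-set, the probability of the down-set splits off as a factor. The amplitudes of the sizes $l$ are the coefficients in a Newton interpolation series, and the analytic part of our work is to prove that they sum to $1$.

\section{Background}

\subsection{Posets and stems}

The \emph{past} of an element $x$ of a poset is $\past(x)=\{y:y\prec x\}$. A \emph{down-set} is a subset which contains the past of each of its elements, and a \emph{stem} is a finite down-set, possibly empty. An \emph{order} is an isomorphism class of finite posets. We say that an order $b$ is a stem of $C$ if some stem of $C$ is isomorphic to $b$.

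A \emph{labelled causet} is a partial order on $\{0,\ldots,n-1\}$ or on $\mathbb{N}=\{0,1,\ldots\}$ such that $x\prec y$ implies $x<y$. We write $\Omega_n$ and $\Omega$ for the sets of labelled causets of these two kinds, and $C|_n$ for the restriction of $C$ to the integers less than $n$. The \emph{cylinder set} of $B\in\Omega_n$ is $\{C\in\Omega:C|_n=B\}$.

\begin{definition}[Stem events]
For an order $b$, let $\stem(b)$ be the set of $C\in\Omega$ of which $b$ is a stem. We write $\mathfrak{A}$ for the Boolean algebra, and $\mathfrak{S}$ for the $\sigma$-algebra, generated by the sets $\stem(b)$.
\end{definition}

\subsection{Complex sequential growth}

A \emph{model} is a sequence of complex couplings $t_0=1,t_1,t_2,\ldots$ such that
\[
\Lambda_n=\sum_{k=0}^n\binom{n}{k}t_k\neq0\qquad\text{for all }n\geq0.
\]
For a finite poset $D$, let $\lambda(D)=\sum_Rt_{|R|}$, where $R$ runs over the subsets of $D$ which contain all its maximal elements. In the notation of \cite{RS}, $\Lambda_n$ is $\lambda(n,0)$ and $\lambda(D)$ is $\lambda(\varpi,m)$. Each subset of a finite poset $B$ generates exactly one stem, so
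\begin{equation}\label{eq sum rule}
\sum_{D\text{ stem of }B}\lambda(D)=\Lambda_{|B|}.
\end{equation}

The element $n$ is born with past $D$ with amplitude $\lambda(D)/\Lambda_n$, and by \eqref{eq sum rule} these amplitudes sum to $1$. In particular $n$ is minimal with amplitude $1/\Lambda_n$. The amplitude of $C\in\Omega_n$, or of its cylinder set, is
\[
A(C)=\prod_{x=0}^{n-1}\frac{\lambda(\past(x))}{\Lambda_x}.
\]
For an order $b$, let $A(b)$ be the sum of $A(C)$ over the labelled causets $C\cong b$. All terms of this sum are equal, so we may put
\[
S_n=\sum_{C\in\Omega_n}|A(C)|=\sum_{|b|=n}|A(b)|,\qquad\|A\|=\sup_nS_n.
\]
By \eqref{eq sum rule} we have $1=S_0\leq S_1\leq\cdots$. The model \emph{extends} if $A$ is the restriction of a complex measure on the $\sigma$-algebra generated by the cylinder sets. This happens if and only if $\|A\|<\infty$, see \cite[Theorem 2.1]{SZ}.

Two families will be of particular interest.
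\begin{itemize}
\item Complex percolation: $t_k=t^k$ with $t\neq-1$. We use the parameters $q=1/(1+t)\neq0$ and $p=1-q$. Then $\Lambda_n=q^{-n}$, and $A(C)=p^iq^j$ if $C$ has $i$ cover relations and $j$ incomparable pairs.
\item The forest models: $t_1=t\neq0$ and $t_k=0$ for $k\geq2$. Here $\Lambda_n=1+nt$. Only \emph{forests}, the posets in which each element covers at most one other, have nonzero amplitude.
\end{itemize}

\subsection{Entire functions}

We will use three classical facts, for which see \cite[Chapter I]{Levin} and \cite[Sections 3.6 and 5.6]{Titchmarsh}.
\begin{itemize}
\item[(E1)] (Jensen.) An entire function $f$ with $f(0)=1$ has at most $\max_{|z|=er}\log|f(z)|$ zeros in the disc $|z|\leq r$.
\item[(E2)] (Phragm\'en--Lindel\"of.) Let $f$ be holomorphic on a closed sector of opening $\pi/\gamma$ and bounded on its two sides. If $|f(z)|\leq\exp(o(|z|^\gamma))$ as $z\to\infty$ in the sector, then $f$ is bounded in the sector.
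\item[(E3)] If a quotient of two entire functions of order at most $\gamma$ is entire, then it has order at most $\gamma$.
\end{itemize}

\section{General set up}

For $C\in\Omega_N$, let $\hat C\in\Omega$ be obtained by placing an infinite chain above all of $C$. This creates no new stem with at most $N$ elements.

\begin{definition}[Stem amplitudes]\label{def amplitudes}
For $\alpha\in\mathfrak{A}$, put
\[
A_N(\alpha)=\sum_{C\in\Omega_N,\ \hat C\in\alpha}A(C),\qquad\mu(\alpha)=\lim_{N\to\infty}A_N(\alpha).
\]
We say that \emph{the stem amplitudes exist} if this limit exists for all $\alpha\in\mathfrak{A}$. In that case $\|\mu\|$ is the supremum of $\sum_i|\mu(\alpha_i)|$ over finite disjoint families in $\mathfrak{A}$. The model \emph{extends covariantly} if the stem amplitudes exist and $\mu$ is the restriction of a complex measure on $\mathfrak{S}$.
\end{definition}

\begin{remark}\label{rem natural}
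If $\alpha$ is a finite union of sets $\stem(b)$, then for large $N$ the number $A_N(\alpha)$ is the total amplitude of the stage $N$ cylinder sets contained in $\alpha$. So $\mu(\alpha)$ is defined by approximation from within, in the manner of \cite{Sorkin}. The other values of $\mu$ are then forced by inclusion--exclusion.

If the model extends, then $\mu$ exists and agrees with the extension. This follows by dominated convergence, since for $\alpha\in\mathfrak{A}$ and $C\in\Omega$ the conditions $\widehat{C|_N}\in\alpha$ and $C\in\alpha$ are equivalent for large $N$. Also, $\sum_i|A_N(\alpha_i)|\leq S_N$ for disjoint $\alpha_i$, so $\|\mu\|\leq\|A\|$ whenever $\mu$ exists.
\end{remark}

\begin{definition}[Summable, tame]
A model is \emph{summable} if $\sum_n1/|\Lambda_n|<\infty$. For a summable model we put
\[
\Theta_N(z)=\prod_{n<N}\Big(1-\frac{z}{\Lambda_n}\Big),\qquad
\Theta(z)=\prod_{n\geq0}\Big(1-\frac{z}{\Lambda_n}\Big),\qquad
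M(r)=\prod_{n\geq0}\Big(1+\frac{r}{|\Lambda_n|}\Big),
\]
and we let $\nu(r)$ be the number of $n$ with $|\Lambda_n|\leq r$. A summable model is \emph{tame} if $\nu(r)=O(r^{1/k})$ for every $k\geq2$ with $t_k\neq0$.
\end{definition}

If the last nonzero coupling is $t_d$, then $\Lambda_n\sim t_dn^d/d!$. Such a model is summable exactly when $d\geq2$, and it is then tame. A model with infinitely many nonzero couplings is tame exactly when $\nu(r)=O(r^\delta)$ for every $\delta>0$. This includes complex percolation with $|q|<1$.

In a summable model, $\Theta_N\to\Theta$ locally uniformly, all these functions are bounded in modulus by $M(|z|)$, and $\log M(r)=o(r)$. Moreover $\log M(r)=\int_0^\infty\frac{r\,\nu(s)}{s(s+r)}\,ds$, so in a tame model
\begin{equation}\label{eq M growth}
\log M(r)=O(r^{1/k})\qquad\text{for every $k\geq1$ with }t_k\neq0.
\end{equation}

We will follow the growth of several different down-sets. All of them come from one construction.

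\begin{definition}[Cluster]
Let $\omega$ be a function from orders to $[0,1]$. Declare each element $x$ of a poset $C$ to be \emph{open}, independently, with probability $\omega(\past(x))$. The \emph{cluster} $K_\omega(C)$ is the largest down-set of $C$ which consists of open elements. We write $K_u(C)$ when $\omega$ is the constant $u$. We write $T_k(C)$ when $\omega$ is the indicator function of the orders of size at most $k$, so that $T_k(C)=\{x:|\past(x)|\leq k\}$.
\end{definition}

The symbol $\Prob$ will refer to the choice of open elements.

\begin{remark}\label{rem deterministic}
Suppose that $\omega$ takes only the values $0$ and $1$, and vanishes on orders of size greater than $k$. Call an order \emph{admissible} if all its elements are open. For admissible $b$, we have $K_\omega(C)\cong b$ if and only if $b$ is a stem of $C$ and no admissible order of size $|b|+1$ is a stem of $C$. Hence the event $\{K_\omega\cong b\}$ belongs to $\mathfrak{A}$. Also $K_\omega(\hat C)=K_\omega(C)$ for $C\in\Omega_N$ with $N>k$.
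\end{remark}

A \emph{history} is a partial order on a finite subset of $\mathbb{N}$ such that $x\prec y$ implies $x<y$. The next lemma says that the cluster grows without reference to the rest of the poset.

\begin{lemma}\label{lem history}
For a finite poset $B$ put $\rho(B)=\sum_D\omega(D)\lambda(D)$, summed over the stems of $B$. For every history $H$ on a subset of $\{0,\ldots,N-1\}$,
\begin{equation}\label{eq history}
\sum_{C\in\Omega_N}A(C)\,\Prob\big(K_\omega(C)=H\big)
=\prod_{n\in H}\frac{\omega(\past(n))\lambda(\past(n))}{\Lambda_n}\prod_{n<N,\ n\notin H}\Big(1-\frac{\rho(H|_n)}{\Lambda_n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix the poset on the first $n$ elements and which of them are open, and let $B$ be the resulting cluster. Later births do not change which of these elements are in the cluster. Weight each outcome for the element $n$ by its amplitude times its probability. The element joins the cluster exactly when it is open and its past is a stem $D$ of $B$, and this has weight $\omega(D)\lambda(D)/\Lambda_n$. The weights of all outcomes sum to $1$, so the outcomes in which it does not join have total weight $1-\rho(B)/\Lambda_n$. These weights depend only on $B$, $D$ and $n$, and the formula follows by induction on $N$.
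\end{proof}

Summing \eqref{eq history} over the times of the births leads to Newton interpolation. Given complex numbers $x_0,x_1,\ldots$, which we call \emph{nodes}, define
\[
g_N(r)=\sum_{\substack{I\subseteq\{0,\ldots,N-1\}\\|I|=r}}\ \prod_{n\in I}\frac{1}{\Lambda_n}\prod_{n<N,\ n\notin I}\Big(1-\frac{x_{|I\cap[0,n)|}}{\Lambda_n}\Big).
\]
Equivalently, $g_0(0)=1$, $g_0(r)=0$ for $r>0$, $g_N(-1)=0$, and
\begin{equation}\label{eq recurrence}
g_{N+1}(r)=\Big(1-\frac{x_r}{\Lambda_N}\Big)g_N(r)+\frac{1}{\Lambda_N}g_N(r-1).
\end{equation}

\begin{lemma}\label{lem newton}
In a summable model, $g_N(r)$ converges as $N\to\infty$, locally uniformly in $x_0,\ldots,x_r$, to
\begin{equation}\label{eq contour}
g(r)=-\frac{1}{2\pi i}\oint\frac{\Theta(x)\,dx}{\prod_{j\leq r}(x_j-x)},
\end{equation}
where the contour is a circle enclosing $x_0,\ldots,x_r$. For every $L$, the entire function $\Theta(x)-\sum_{r<L}g(r)\prod_{j<r}(x_j-x)$ is divisible by $\prod_{j<L}(x_j-x)$.
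\end{lemma}

\begin{proof}
From \eqref{eq recurrence} and the identity $1-x/\Lambda_N=(1-x_r/\Lambda_N)+(x_r-x)/\Lambda_N$, induction gives
\[
\Theta_N(x)=\sum_{r\geq0}g_N(r)\prod_{j<r}(x_j-x).
\]
This proves the divisibility with $\Theta_N,g_N$ in place of $\Theta,g$. Now divide by $\prod_{j\leq r}(x_j-x)$ and integrate. The terms after the $r$th become polynomials and those before it are $O(|x|^{-2})$, so \eqref{eq contour} also holds for $\Theta_N,g_N$. Both statements pass to the limit, since $\Theta_N\to\Theta$ locally uniformly.
\end{proof}

\section{Main result}

Our main result compares the two notions of extension.

\begin{thm}\label{thm main}\
\begin{enumerate}
\item\label{part summable} For a summable model the following are equivalent:
\begin{enumerate}
\item the model extends;
\item the model extends covariantly;
\item the stem amplitudes exist and $\|\mu\|<\infty$.
\end{enumerate}
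Whenever the stem amplitudes of a summable model exist, $\|\mu\|=\|A\|\in[1,\infty]$.
\item\label{part percolation} In complex percolation the stem amplitudes exist if and only if $|q|<1$ or $q=1$. The model extends covariantly if and only if $q\in(0,1]$.
\item\label{part forest} The forest models with $|t|=1$ and $0<\re t<1$ extend covariantly but do not extend.
\end{enumerate}
\end{thm}

Part \ref{part summable} will follow from two propositions.

\begin{prop}\label{prop tame}
In a tame model the stem amplitudes exist and $\|\mu\|=\|A\|$.
\end{prop}

\begin{prop}\label{prop not tame}
If the stem amplitudes of a summable model exist and $\|\mu\|<\infty$, then the model is tame.
\end{prop}

We first prove the lemmas on which these rest, and we assemble them in Section~\ref{sec proofs}.

\subsection{Stem amplitudes in tame models}

\begin{lemma}\label{lem convergence}
In a tame model, for each $k\geq0$ the functions $b\mapsto A_N(T_k\cong b)$ converge in $\ell^1$ as $N\to\infty$. Consequently the stem amplitudes exist.
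\end{lemma}

\begin{proof}
For a finite poset $B$, let $\bar\rho_k(B)$ be the sum of $|\lambda(D)|$ over the stems of $B$ of size at most $k$. If $d$ is the largest index at most $k$ with $t_d\neq0$, then
\[
\bar\rho_k(B)\leq\sum_{j\leq k}\binom{|B|}{j}|t_j|=O\big((|B|+1)^d\big).
\]
By \eqref{eq M growth}, or trivially if $d=0$, for each $s\geq1$ there is therefore a constant $c=c(k,s)\geq1$ such that
\begin{equation}\label{eq M bound}
M\big(s\bar\rho_k(B)\big)\leq c^{|B|+1}\qquad\text{for all }B.
\end{equation}

For a history $H$ put $v(H)=\prod_{n\in H}|\lambda(\past(n))/\Lambda_n|$. Let $Z_k(s)=\sum_Hv(H)s^{|H|}$, summed over all histories in which every past has size at most $k$. We claim that $Z_k(s)<\infty$ for all $s\geq1$. We use induction, starting from $Z_{-1}(s)=1$. A history $H$ in the sum is determined by $H'=T_{k-1}(H)$ together with a choice for each $n\notin H'$: either $n\notin H$, or the past of $n$ is a specified stem of $H'$ of size $k$. Hence
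\[
Z_k(s)\leq\sum_{H'}v(H')s^{|H'|}M\big(s\bar\rho_k(H')\big)\leq c\,Z_{k-1}(cs)<\infty.
\]

Apply Lemma~\ref{lem history} to $T_k$. For fixed $H$ the right hand side of \eqref{eq history} converges as $N\to\infty$, by summability. Its modulus is at most $v(H)M(\bar\rho_k(H))$, and this bound is summable over $H$ by \eqref{eq M bound} and the claim. Dominated convergence gives the first statement.

Every stem of size at most $k$ lies in $T_k$. So each $\alpha\in\mathfrak{A}$ is decided by the isomorphism class of $T_k$ for some $k$, and for $N>k$ the number $A_N(\alpha)$ is the sum of $A_N(T_k\cong b)$ over a fixed set of orders $b$. This gives the second statement.
\end{proof}

For $0<u\leq1$, take the nodes $x_j=u\Lambda_j$ in Lemma~\ref{lem newton} and define
\begin{equation}\label{eq m}
m_l(u)=g(l)\prod_{j<l}u\Lambda_j=-\frac{1}{2\pi i\,\Lambda_l}\oint\frac{\Theta(uz)}{\Theta_{l+1}(z)}\,dz,
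\end{equation}
where the contour encloses $\Lambda_0,\ldots,\Lambda_l$. At $u=1$ the integrand is entire, so
\begin{equation}\label{eq m limit}
\lim_{u\to1}m_l(u)=0\qquad\text{for each }l.
\end{equation}
The last statement of Lemma~\ref{lem newton} becomes
\begin{equation}\label{eq divisible}
\Theta_L(z)\quad\text{divides}\quad\Theta(uz)-\sum_{l<L}m_l(u)\Theta_l(z)\qquad\text{for each }L.
\end{equation}

The following lemma reads the finite stage amplitudes from $\mu$.

\begin{lemma}\label{lem cluster}
In a tame model, if $b$ is an order of size $l$ and $k\geq l$, then
\begin{equation}\label{eq cluster}
\sum_a\mu(T_k\cong a)\,\Prob\big(K_u(a)\cong b\big)=m_l(u)A(b),
\end{equation}
where $a$ runs over all orders. Consequently
\begin{equation}\label{eq key bound}
\sum_{l\geq0}|m_l(u)|\,S_l\leq\|\mu\|.
\end{equation}
\end{lemma}

\begin{proof}
For $\omega=u$, the sum rule \eqref{eq sum rule} gives $\rho(B)=u\Lambda_{|B|}$, which depends only on the size of $B$. A history of size $l$ is a set of $l$ integers together with an element of $\Omega_l$. If this element is $B$, then the numerators in the first product of \eqref{eq history} multiply to $A(B)\prod_{j<l}u\Lambda_j$. Summing over the set of integers and over $B\cong b$, we get
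\[
\sum_{C\in\Omega_N}A(C)\,\Prob\big(K_u(C)\cong b\big)=A(b)\,g_N(l)\prod_{j<l}u\Lambda_j.
\]
A stem $D$ of size $l$ is the cluster exactly when its elements are open and the minimal elements of $C\setminus D$ are not. All of these elements lie in $T_k(C)$, so $\Prob(K_u(C)\cong b)=\Prob(K_u(T_k(C))\cong b)$. For $N>k$ the left hand side is therefore $\sum_aA_N(T_k\cong a)\Prob(K_u(a)\cong b)$, and Lemma~\ref{lem convergence} gives \eqref{eq cluster}.

Now take absolute values in \eqref{eq cluster} and sum over all $b$ of size at most $k$. This gives $\sum_{l\leq k}|m_l(u)|S_l\leq\sum_a|\mu(T_k\cong a)|\leq\|\mu\|$, and $k$ is arbitrary.
\end{proof}

\subsection{The amplitude of a finite cluster}

We can think of $m_l(u)$ as the amplitude that the cluster has size $l$. The bound \eqref{eq key bound} is useful only if no amplitude is lost to infinite clusters. For complex percolation with $|q|<1$ this can be seen from the $q$-binomial theorem, which gives
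\[
m_l(u)=\frac{u^l}{(1-q)\cdots(1-q^l)}\prod_{n\geq0}(1-uq^n).
\]
In general we need an analytic argument.

Throughout this subsection the model is tame, $0<u<1$ is fixed, $m_l=m_l(u)$, and we assume that
\[
V=\sum_{l\geq0}|m_l|S_l<\infty.
\]
Since $S_l\geq1$, the function
\[
F(z)=\Theta(uz)-\sum_{l\geq0}m_l\Theta_l(z)
\]
is entire and satisfies $|F(z)|\leq(1+V)M(|z|)$. By \eqref{eq divisible} it is divisible by every $\Theta_L$, so $F/\Theta$ is entire. Note that $F(0)=1-\sum_lm_l$.

\begin{lemma}\label{lem finite}
If only finitely many couplings are nonzero, then $\sum_lm_l=1$.
\end{lemma}

\begin{proof}
Let $t_d$ be the last nonzero coupling, so $d\geq2$. By \eqref{eq M growth} and (E3), the entire function
\[
h(z)=\frac{F(z)}{\Theta(z)}=\prod_{j\geq0}\frac{1-uz/\Lambda_j}{1-z/\Lambda_j}-\sum_{l\geq0}m_l\prod_{j\geq l}\frac{1}{1-z/\Lambda_j}
\]
has order at most $1/2$. Let $\Sigma$ be the sector $|\arg(-z/t_d)|\leq\pi/4$. Since $\arg(\Lambda_j/t_d)\to0$, for all but finitely many $j$ we have $\re(z/\Lambda_j)\leq0$ throughout $\Sigma$, and hence
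\[
|1-z/\Lambda_j|\geq\max\big(1,|1-uz/\Lambda_j|\big).
\]
For the remaining $j$ this inequality holds once $|z|$ is large.

Let $z\to\infty$ in $\Sigma$. Each factor of the first product has modulus at most $1$ and tends to $u$, so the product tends to $0$. The sum tends to $0$ by dominated convergence. Thus $h\to0$ in $\Sigma$. The complementary sector has opening $3\pi/2$, so $h$ is bounded there by (E2) with $\gamma=2/3$. By Liouville's theorem $h=0$.
\end{proof}

With infinitely many couplings, the $\Lambda_j$ need not have a limiting direction and their moduli need not increase. We use two estimates. The first works when the moduli are nearly in increasing order. When they are not, the $S_l$ are forced to be large, and the second estimate makes use of this.

\begin{lemma}\label{lem infinite}
If infinitely many couplings are nonzero, then $\sum_lm_l=1$.
\end{lemma}

\begin{proof}
We choose radii by the classical device of P\'olya peaks. For $0<\delta<1$, the function $\nu(s)s^{-\delta}$ tends to $0$ as $s\to\infty$, and so attains its maximum on $[1,\infty)$ at some point $\sigma$. Put $n=\nu(\sigma)$. Since $n\geq\nu(s)s^{-\delta}$ for every $s\geq1$, both $n$ and $\sigma$ tend to infinity as $\delta\to0$. All asymptotic notation below refers to this limit. We have
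\[
\sum_{|\Lambda_j|>\sigma}\frac{\sigma}{|\Lambda_j|}=\sigma\int_\sigma^\infty\frac{\nu(s)-n}{s^2}\,ds\leq n\sigma\int_\sigma^\infty\frac{(s/\sigma)^\delta-1}{s^2}\,ds=\frac{\delta n}{1-\delta}=o(n).
\]

Let $L$ be the least index with $|\Lambda_L|>2\sigma$, so that $L\to\infty$. Define
\[
\gamma_j=\frac{2\sigma}{|\Lambda_j|},\qquad J=\{j:|\Lambda_j|\leq\sigma\},\qquad I=\{j\in J:j>L\},\qquad\Pi=\prod_{j\in I}\gamma_j.
\]
Then $|J|=n$, $L\geq n-|I|$ and $\Pi\geq2^{|I|}$. Fix $Q\geq2$ so large that $\theta=(uQ+1)/(Q-1)<1$. We work on the circle $|z|=2Q\sigma$, where $|z/\Lambda_j|=Q\gamma_j$. On this circle,
\begin{gather}
\prod_{j\notin J}\big(1+|z/\Lambda_j|\big)=e^{o(n)},\label{eq outer}\\
|1-uz/\Lambda_j|\leq\theta\,|1-z/\Lambda_j|\quad\text{and}\quad|1-z/\Lambda_j|\geq\gamma_j\qquad\text{whenever }\gamma_j\geq1.\label{eq inner}
\end{gather}

\emph{First estimate.} By \eqref{eq divisible}, the function $(\Theta(uz)-\sum_{l<L}m_l\Theta_l(z))/\Theta_L(z)$ is entire, so its value at $0$ is its mean over the circle. For $l<L$, the function $\Theta_l/\Theta_L$ is holomorphic for $|z|>2\sigma$ and vanishes at infinity, so its mean is $0$. Hence $1-\sum_{l<L}m_l$ is the mean of $\Theta(uz)/\Theta_L(z)$. Use \eqref{eq inner} for $j<L$, the bound $(Q+1)\gamma_j$ for $j\in I$, and \eqref{eq outer} for the other factors. This gives
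\begin{equation}\label{eq first}
\Big|1-\sum_{l<L}m_l\Big|\leq\theta^L(Q+1)^{|I|}\,\Pi\,e^{o(n)}\leq\theta^n\,\Pi^c\,e^{o(n)},
\end{equation}
where $c=1+\log_2((Q+1)/\theta)$.

\emph{Second estimate.} Consider the causets in $\Omega_l$ in which every $j\in I$ with $j<l$ has its past inside $\{0,\ldots,L-1\}$. By \eqref{eq sum rule} their total amplitude is $\prod_{j\in I,\,j<l}\Lambda_L/\Lambda_j$. Therefore
\[
S_l\geq\prod_{j\in I,\ j<l}\gamma_j.
\]
Put $P(z)=\prod_{j\in J}(1-z/\Lambda_j)$. By \eqref{eq outer} and \eqref{eq inner}, on the circle we have $|\Theta(uz)/P(z)|\leq\theta^ne^{o(n)}$ and, uniformly in $l$,
\[
\Big|\frac{\Theta_l(z)}{P(z)}\Big|\leq e^{o(n)}\prod_{j\in I,\ j\geq l}\gamma_j^{-1}\leq e^{o(n)}\frac{S_l}{\Pi}.
\]
The maximum principle for the entire function $F/P$ now gives
\begin{equation}\label{eq second}
\Big|1-\sum_{l\geq0}m_l\Big|\leq\Big(\theta^n+\frac{V}{\Pi}\Big)e^{o(n)}.
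\end{equation}

If $\Pi^c\geq\theta^{-n/2}$ along some sequence $\delta\to0$, then the right hand side of \eqref{eq second} tends to $0$ along it. Otherwise the right hand side of \eqref{eq first} tends to $0$. In either case $\sum_lm_l=1$.
\end{proof}

\subsection{Models which are not tame}

To exclude these models we need only look at the two lowest levels of the poset.

\begin{lemma}\label{lem growth}
Suppose that the stem amplitudes of a summable model exist and $\|\mu\|<\infty$. If $k\geq4$ and $t_k\neq0$, then $\nu(r)=O(r^{3/k})$.
\end{lemma}

\begin{proof}
Let $\omega$ be $1$ on the empty order and on the antichain of size $k$, and $0$ otherwise. Let $E_{r,j}$ be the event that $K_\omega$ has exactly $r$ minimal elements and $j$ other elements. These events are disjoint, and they lie in $\mathfrak{A}$ by Remark~\ref{rem deterministic}.

If the cluster has $r$ minimal elements, then the element $n$ joins it as a minimal element with amplitude $1/\Lambda_n$, and as a non-minimal element with amplitude $\binom rkt_k/\Lambda_n$. Give each non-minimal element of the cluster a weight $z$. By Lemma~\ref{lem history}, the weighted amplitude of having $r$ minimal elements satisfies the recurrence \eqref{eq recurrence} with the nodes
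\[
x_r=1+(1-z)\binom rkt_k.
\]
So $g_N(r)=\sum_jA_N(E_{r,j})z^j$ for $N>k$. The convergence in Lemma~\ref{lem newton} is locally uniform in $z$, and hence $g(r)=\sum_j\mu(E_{r,j})z^j$. It follows that $\sum_r|g(r)|\leq\|\mu\|$ for $|z|\leq1$. Evaluating the last statement of Lemma~\ref{lem newton} at $x=x_r$, with $L=r+1$, we get
\[
|\Theta(x_r)|=\Big|\sum_{s\leq r}g(s)\prod_{j<s}(x_j-x_r)\Big|\leq\|\mu\|\big(1+2|t_k|r^k\big)^r\qquad\text{for }|z|\leq1.
\]

Put $f(w)=\Theta(1+t_kw)$ and $\beta=3/k<1$. As $z$ runs over the unit disc, $w=(1-z)\binom rk$ runs over the disc $|w|^2\leq2\binom rk\re w$. A point with $\re w\geq1$ lies in this disc for some $r=O(|w|^{2/k})$. So there is a constant $c>0$ such that
\[
\log|f(w)|\leq c|w|^\beta\qquad\text{for }\re w\geq1.
\]
On the half plane $\re w\leq1$, consider $f(w)\exp(-c'(2-w)^\beta)$, with the principal branch and $c'=c/\cos(\beta\pi/2)$. Here $\re(2-w)^\beta\geq|2-w|^\beta\cos(\beta\pi/2)$, so this function is bounded on the line $\re w=1$. Its modulus is at most $\exp(o(|w|))$, because $\log M(r)=o(r)$. By (E2) with $\gamma=1$ it is bounded. Thus $\log|f(w)|\leq O(|w|^\beta)$ in all directions, and (E1) applied to $\Theta$ gives the result.
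\end{proof}

\subsection{Complex percolation}

For complex percolation the variation is already unbounded on a much smaller algebra. A \emph{post} of a poset is an element comparable to all the others. For an order $b$ with a greatest element, let $\post(b)$ be the set of $C\in\Omega$ which have a stem isomorphic to $b$ lying below all their other elements. In other words, $C$ has a \emph{break} with past $b$. This event lies in $\mathfrak{A}$: it says that every stem of size $|b|+1$ is $b$ with a new greatest element added. The decomposition at posts which we use is familiar from the study of random graph orders \cite{ABBJ}.

\begin{lemma}\label{lem posts}
In complex percolation with $|q|<1$, if $\mu$ has bounded variation on the algebra generated by the events $\post(b)$, then $q\in(0,1)$.
\end{lemma}

\begin{proof}
Let $|b|=l$. Suppose that the elements $l,\ldots,n-1$ are above $l-1$. Then $n$ fails to be above $l-1$ exactly when its past is inside $\{0,\ldots,l-2\}$, which has amplitude $\Lambda_{l-1}/\Lambda_n$. So
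\begin{equation}\label{eq post}
A_N(\post(b))=A(b)\prod_{j=1}^{N-l}(1-q^j)\qquad\text{for }N\geq l.
\end{equation}
Hence $\mu(\post(b))=\varphi A(b)$, where $\varphi=\prod_{j\geq1}(1-q^j)\neq0$.

Among the orders with a greatest element, call one \emph{initial} if it has no other post. Call it a \emph{block} if it has exactly one other post, and that post is a least element. Let $U(z)$, $G(z)$ and $W(z)$ be the sums of $A(b)z^{|b|-1}$ over all orders with a greatest element, over initial orders and over blocks, respectively. Define $\bar U,\bar G,\bar W$ in the same way using $|A(b)|$. Each order with a greatest element is obtained uniquely by stacking blocks on an initial order, identifying the top of each piece with the bottom of the next. The amplitude is multiplicative under stacking, so as formal power series
\[
U=\frac{G}{1-W},\qquad\bar U=\frac{\bar G}{1-\bar W}.
\]

The events $\post(b)$ with $b$ of a fixed size are disjoint, so $\bar U$ has bounded coefficients. Since $\bar G(0)=1$, this forces $\bar W(1)\leq1$. The events $\post(b)$ with $b$ initial are also disjoint, so $\bar G(1)<\infty$.

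Amplitudes in complex percolation are unchanged by turning a poset upside down. So by \eqref{eq post} with $l=1$, the coefficient of $z^n$ in $U$ is $\prod_{j=1}^n(1-q^j)$. This tends to $\varphi\neq0$, so $|U(z)|\to\infty$ as $z\uparrow1$. It follows that $W(1)=1$. Together with $\bar W(1)\leq1$, this shows that every block has a nonnegative real amplitude. The chain with two elements has amplitude $p\neq0$ and the diamond has amplitude $p^4q$, so $0<q<1$.
\end{proof}

\subsection{The forest models}

Fix an infinite forest $C^*\in\Omega$ which has every finite forest as a stem.

\begin{lemma}\label{lem forest}
In the forest model with $|t|=1$ and $0<\re t<1$, we have $\|A\|=\infty$, and $\mu$ is the restriction to $\mathfrak{A}$ of the unit point mass at $C^*$.
\end{lemma}

\begin{proof}
The element $n$ has $n+1$ possible pasts with nonzero amplitude, and each has amplitude of modulus $1/|1+nt|$. Since $|1+nt|=n+\re t+O(1/n)$,
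\[
S_N=\prod_{n<N}\frac{n+1}{|1+nt|}\asymp N^{1-\re t}.
\]
So $\|A\|=\infty$. Moreover $|A(C)|/S_N$ is the probability of $C$ when each element chooses uniformly among its $n+1$ options.

Given a finite forest $b$, fix a labelled representative and build a stem isomorphic to it one element at a time. Until the copy is complete, exactly one of the options for $n$ supplies its next element. So the probability that $b$ is not a stem at stage $N$ is at most the probability of fewer than $|b|$ successes in independent trials with success probabilities $1/(n+1)$, $1\leq n<N$. Exactly $j$ successes have probability
\[
\frac1N\sum_{1\leq n_1<\cdots<n_j<N}\frac{1}{n_1\cdots n_j}\leq\frac{(1+\log N)^j}{N}.
\]
Hence the sum of $|A(C)|$ over the $C\in\Omega_N$ of which $b$ is not a stem is $O(N^{-\re t}\log^{|b|}N)$, which tends to $0$.

Thus, for each $k$, apart from causets whose total absolute amplitude tends to $0$, every $C\in\Omega_N$ has the same stems of size at most $k$ as $C^*$. Since the amplitudes sum to $1$, it follows that $A_N(\alpha)$ tends to $1$ if $C^*\in\alpha$ and to $0$ otherwise.
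\end{proof}

\subsection{Proofs of the main propositions and theorem}\label{sec proofs}

\begin{proof}[Proof of Proposition~\ref{prop tame}]
The stem amplitudes exist by Lemma~\ref{lem convergence}, and $\|\mu\|\leq\|A\|$ by Remark~\ref{rem natural}. For the other inequality we may assume that $\|\mu\|<\infty$. By \eqref{eq key bound}, Lemma~\ref{lem finite} or Lemma~\ref{lem infinite} applies for every $0<u<1$, so $\sum_lm_l(u)=1$. Since $S_l$ is nondecreasing, \eqref{eq key bound} gives, for every $L$,
\[
\|\mu\|\geq S_L\sum_{l\geq L}|m_l(u)|\geq S_L\Big|1-\sum_{l<L}m_l(u)\Big|.
\]
Let $u\to1$. By \eqref{eq m limit} we obtain $\|\mu\|\geq S_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop not tame}]
A summable model with finitely many nonzero couplings is tame. Otherwise Lemma~\ref{lem growth} applies with arbitrarily large $k$, so $\nu(r)=O(r^\delta)$ for every $\delta>0$.
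\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Suppose that the stem amplitudes of a summable model exist. If $\|\mu\|<\infty$, then $\|\mu\|=\|A\|$ by Propositions~\ref{prop not tame} and~\ref{prop tame}. If $\|\mu\|=\infty$, then $\|A\|=\infty$ by Remark~\ref{rem natural}. In particular (c) implies (a). Remark~\ref{rem natural} shows that (a) implies (b), and (b) implies (c) because a complex measure has finite total variation. This proves part~\ref{part summable}.

Consider complex percolation. For $q\in(0,1]$ the amplitudes are probabilities, so the model extends, and hence extends covariantly. For any other $q$ with $|q|<1$ the model is tame, so the stem amplitudes exist, and $\|\mu\|=\infty$ by Lemma~\ref{lem posts}. Finally let $|q|\geq1$, and let $\alpha$ be the event that the chain with two elements is not a stem. For $N\geq2$ only the antichain contributes to $A_N(\alpha)$, so $A_N(\alpha)=q^{\binom N2}$. If this converges then its limit is nonzero, so the ratio $q^N$ of consecutive terms tends to $1$, which forces $q=1$. This proves part~\ref{part percolation}.

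Part~\ref{part forest} is Lemma~\ref{lem forest}.
\end{proof}

The cluster $K_u$ is defined without reference to the couplings, so the same argument compares two models.

\begin{cor}\label{cor two}
Let $A$ and $A'$ be summable models which extend, with stem amplitudes $\mu$ and $\mu'$. Then
\[
\|\mu-\mu'\|=\sup_L\sum_{C\in\Omega_L}|A(C)-A'(C)|.
\]
\end{cor}

\begin{proof}
The left hand side is at most the right hand side, as in Remark~\ref{rem natural}. For the converse, note that both models are tame, and fix $L$. For orders $b$ and $e$ with $|e|\geq|b|=L$, let $\kappa(b\mid e)$ be the proportion of the labelled causets $C\cong e$ for which $C|_L\cong b$. Then $\sum_{|e|=l}A(e)\kappa(b\mid e)=A(b)$ for $l\geq L$. For $k\geq L$ put
\[
\psi(b\mid a)=\sum_{L\leq|e|\leq k}\Prob\big(K_u(a)\cong e\big)\,\kappa(b\mid e).
\]
These nonnegative numbers do not depend on the model, and $\sum_b\psi(b\mid a)\leq1$. By \eqref{eq cluster},
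\[
\sum_a\mu(T_k\cong a)\,\psi(b\mid a)=A(b)\sum_{l=L}^km_l(u).
\]
Subtract the same identity for $A'$, take absolute values and sum over $b$. Letting $k\to\infty$ and then $u\to1$ gives $\sum_{|b|=L}|A(b)-A'(b)|\leq\|\mu-\mu'\|$. This sum equals the sum over $\Omega_L$ in the statement, since isomorphic causets have equal amplitudes.
\end{proof}

\section{Conclusions}

In a summable model, unbounded variation is not an effect of the labelling. The stem events carry all of the variation, so every criterion for extension or non-extension, such as those of \cite{SZ}, is also a criterion for covariant extension. Corollary~\ref{cor two} has a classical counterpart of this statement as a special case. If two CSG models each have some $t_k>0$ with $k\geq2$, then covariant observations distinguish between them exactly as well as observations of the full order of births.

If one is content with finitely many stem questions at a time, the outlook is better. Every tame model, including complex percolation with $|q|<1$, has a finitely additive amplitude $\mu$ on $\mathfrak{A}$, and hence a strongly positive decoherence functional $\overline{\mu(\alpha)}\mu(\beta)$ there. The algebra $\mathfrak{A}$ is generated by the events attached to the nodes of covtree \cite{DIOSZ}, so these models give consistent complex amplitudes on covtree. What fails is the passage to countable combinations of such questions.

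We have not classified the models which are not summable, apart from complex percolation. In our forest examples the covariant measure is a point mass at a poset with infinitely many minimal elements. It would be interesting to know whether every model which extends covariantly, but does not extend, has its measure concentrated on posets with infinitely many minimal elements. Another direction is to allow amplitudes in a Hilbert space of dimension greater than one, where a substitute for Lemma~\ref{lem cluster} would be needed.

\begin{thebibliography}{99}

\bibitem{BLMS} L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin. Space-time as a causal set. \emph{Phys. Rev. Lett.} 59:521--524, 1987.

\bibitem{RS} D. P. Rideout and R. D. Sorkin. A classical sequential growth dynamics for causal sets. \emph{Phys. Rev. D} 61:024002, 2000.

\bibitem{BDGHS} G. Brightwell, H. F. Dowker, R. S. Garc\'ia, J. Henson and R. D. Sorkin. ``Observables'' in causal set cosmology. \emph{Phys. Rev. D} 67:084031, 2003.

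\bibitem{DJS} F. Dowker, S. Johnston and S. Surya. On extending the quantum measure. \emph{J. Phys. A} 43:505305, 2010. arXiv:1007.2725.

\bibitem{SZ} S. Surya and S. Zalel. A criterion for covariance in complex sequential growth models. \emph{Class. Quantum Grav.} 37:195030, 2020. arXiv:2003.11311.

\bibitem{Sorkin} R. D. Sorkin. Toward a ``fundamental theorem of quantal measure theory''. \emph{Math. Structures Comput. Sci.} 22:816--852, 2012. arXiv:1104.0997.

\bibitem{Surya} S. Surya. The causal set approach to quantum gravity. \emph{Living Rev. Relativ.} 22:5, 2019. arXiv:1903.11544.

\bibitem{DZ} F. Dowker and S. Zalel. Observables for cyclic causal set cosmologies. arXiv:2212.01149.

\bibitem{YZ} K. Yeats and S. Zalel. Hopf algebras from poset growth models. arXiv:2310.17547.

\bibitem{Levin} B. Ja. Levin. \emph{Distribution of Zeros of Entire Functions}. American Mathematical Society, revised edition, 1980.

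\bibitem{Titchmarsh} E. C. Titchmarsh. \emph{The Theory of Functions}. Oxford University Press, second edition, 1939.

\bibitem{ABBJ} N. Alon, B. Bollob\'as, G. Brightwell and S. Janson. Linear extensions of a random partial order. \emph{Ann. Appl. Probab.} 4:108--123, 1994.

\bibitem{DIOSZ} F. Dowker, N. Imambaccus, A. Owens, R. Sorkin and S. Zalel. A manifestly covariant framework for causal set dynamics. \emph{Class. Quantum Grav.} 37:085003, 2020. arXiv:1910.07292.

\end{thebibliography}

\end{document}
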